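\documentclass[a4paper]{article}
\usepackage{amsthm,amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\U}{\mathcal U}
\newcommand{\V}{\mathcal V}
\newcommand{\J}{\mathcal J}
\newcommand{\K}{\mathcal K}
\newcommand{\HH}{\mathcal H}
\newcommand{\lf}{\mathrm{lf}}
\newcommand{\sing}{\mathrm{sing}}
\newcommand{\St}{\mathrm{St}}
\newcommand{\sm}{\setminus}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator*{\holim}{holim}

\title{The homology of locally compact spaces with ends\\ in all dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Diestel and Spr\"ussel defined a homology theory for locally compact spaces with a given compactification. They proved the axioms for a restricted class of pairs and computed the groups for graphs. We determine these groups for all spaces, compactifications, closed pairs and dimensions. From dimension~2 onwards the absolute groups are those of locally finite homology, whatever the compactification. For a connected locally finite complex with its Freudenthal compactification, all of them are the Steenrod homology groups of that compactification. The restriction on pairs can be dropped if the ends form a totally disconnected space, but for no other metrizable space of ends. Finally, we extend the theory from the totally disconnected case to one that satisfies the axioms for all closed pairs and all compactifications.
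\end{abstract}

\section{Introduction}

The topological cycle space $\C(G)$ of a locally finite graph $G$, introduced by Diestel and K\"uhn~\cite{DK}, is generated by the circles in the Freudenthal compactification $|G|$, with thin infinite sums allowed. It is the group for which the classical theorems about cycles in finite graphs remain true~\cite{Survey}. It is isomorphic to the first \v Cech homology group of $|G|$, but in general it is a proper quotient of the first singular homology group~\cite{Hom1}. This raised the problem of finding a singular homology theory, in all dimensions, that yields $\C(G)$ for graphs.

Diestel and Spr\"ussel~\cite{DS} constructed such a theory $H_*$ for locally compact Hausdorff spaces $X$ with a Hausdorff compactification $\hat X$. Its chains are sums of simplices in $\hat X$ that are locally finite in $X$. Up to boundaries, all but finitely many of these simplices have to be \emph{degenerate}, that is, to factor through a compact space of smaller dimension. They proved the axioms for those pairs $(X,A)$ in which no end lies on the frontier of the closure of $A$. For connected graphs they showed that $H_1$ is the cycle space and that the higher groups vanish. (Georgakopoulos~\cite{Geo} gave a different extension of $\C(G)$, which depends on a metric.) To our knowledge, the higher groups of non-compact spaces other than graphs have not been determined.

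We determine all these groups, with no assumption on $X$ or $\hat X$. Let $H^\lf_*(X)$ denote the locally finite singular homology of $X$, which makes no reference to $\hat X$. Theorem~\ref{main} says that
\[
H_n(X)\cong
\begin{cases}
\text{the subgroup of $H_1^\lf(X)$ generated by the loops in $\hat X$} & \text{if } n=1,\\
H_n^\lf(X) & \text{if } n\ge2.
\end{cases}
\]
For a connected locally finite CW-complex with its Freudenthal compactification, we deduce that $H_n(X)$ is the Steenrod homology group of $\hat X$ for every $n$. If the complex is simplicial, $H_1(X)$ is the topological cycle space of its 1-skeleton modulo the thin sums of boundaries of 2-simplices. The theorem on graphs in~\cite{DS} is the one-dimensional case.

The reason is that from dimension~2 onwards the degeneracy condition excludes no chain at all. We derive this from a discovery of Brazas, Conner, Fabel and Kent~\cite{BCFK1,BCFK2}: the hypotenuse of a right triangle and the path along its two legs can both be obtained from one space-filling curve by deleting tree-like backtracking. Read homologically, this writes a triangle as a sum of degenerate simplices and a boundary.

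As an example, let $X$ be the open disc and $\hat X$ the closed disc. Both are contractible, and yet $H_2(X)=\Z$. Two overlapping half-discs then violate the Mayer--Vietoris sequence, so some restriction on pairs is needed. We show that excision nevertheless holds for all closed pairs in dimensions $n\ge3$, and in all dimensions if $\hat X\sm X$ is totally disconnected. Both conditions are sharp, the second among metrizable spaces of ends. We then remove the restriction on pairs altogether, at the price of changing the groups when $\hat X\sm X$ is not totally disconnected. The resulting theory still gives singular homology for compact spaces and the cycle space for graphs.

Section~\ref{sec:term} collects the definitions and tools. We identify the chain groups in Section~\ref{sec:chains} and the homology groups in Section~\ref{sec:groups}. Section~\ref{sec:axioms} examines the axioms, and Section~\ref{sec:new} constructs the unrestricted theory. Complexes are treated in Section~\ref{sec:complexes}.

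\section{Terminology and basic tools}\label{sec:term}

Our reference for algebraic topology is~\cite{Hatcher}. All coefficients are integers. We write $S_*$ and $H_*^\sing$ for ordinary singular chains and homology. A chain \emph{lies in} a set if all its simplices with non-zero coefficient do. A \emph{quasi-isomorphism} is a chain map that induces isomorphisms in homology.

Let $U$ be an open subset of a compact Hausdorff space $Y$. A singular simplex in $Y$ is \emph{rooted} if its vertices lie in $U$. A family of simplices or chains is \emph{locally finite in $U$} if every compact subset of $U$ meets only finitely many of its members. Let $L^U_n(Y)$ be the group of all formal integer combinations of rooted $n$-simplices in $Y$ whose simplices form a family that is locally finite in $U$. With the usual boundary operator, these groups form a chain complex. The combinations that lie in $U$ form the subcomplex $S_*^\lf(U)$, whose homology is the \emph{locally finite homology} $H_*^\lf(U)$. The finite combinations that lie in a set $V\sub Y$ form a subcomplex $F_*^U(V)$.

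Throughout, $X$ is a locally compact Hausdorff space and $\hat X$ is a Hausdorff compactification of $X$. The points of the \emph{remainder} $R:=\hat X\sm X$ are called \emph{ends}. We put
\[
L_*(X):=L_*^X(\hat X),\qquad F_*(X):=F_*^X(\hat X).
\]
Thus $L_n(X)$ is the group of equivalence classes of $n$-sums of~\cite[\S4]{DS}.

A singular $n$-simplex is \emph{degenerate} if it factors through a compact Hausdorff space of covering dimension at most $n-1$. No 0-simplex is degenerate, and the degenerate 1-simplices are the constant ones. An element of $L_n(X)$ is \emph{good} if all but finitely many of its simplices are degenerate. The chain groups of~\cite{DS} are
\[
C_n(X):=\{\,c+\partial c' : c\in L_n(X)\text{ and }c'\in L_{n+1}(X)\text{ are good}\,\},
\]
and $H_*(X)$ is the homology of this complex.

A closed set $A\sub X$ is always compactified by its closure $\hat A$ in $\hat X$, and $(X,A)$ is then a \emph{closed pair}. We let $H_*(X,A)$ be the homology of $C_*(X)/C_*(A)$. In~\cite{DS} this is considered only for \emph{admissible} pairs, those for which the frontier of $\hat A$ in $\hat X$ lies in $X$. A continuous map $\hat X\to\hat X'$ is \emph{standard} if it sends $X$ to $X'$ and ends to ends. Disjoint unions of compactified spaces are handled in~\cite{DS} by taking direct sums. We adopt this convention, and may therefore keep $\hat X$ compact.

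The next two lemmas are standard.

\begin{lemma}\label{rooted}
Let $V\sub Y$, and let $V_0$ be the union of the path components of $V$ that meet $U$. Then the inclusion $F_*^U(V)\to S_*(V_0)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Join each point of $V_0$ to $U$ by a path in $V_0$, using constant paths for the points of $U$. By induction on the dimension, the homotopy extension property of $(\Delta^n,\partial\Delta^n)$ yields a homotopy from every simplex in $V_0$ to a rooted one. These homotopies can be chosen compatible with faces, and constant for rooted simplices. The associated prism operator shows that the inclusion is a chain homotopy equivalence.
\end{proof}

\begin{lemma}\label{subdiv}
For every open cover $\V$ of $U$ there are a chain map $\rho$ and a chain homotopy $\Theta$ on $S_*^\lf(U)$ with $1-\rho=\partial\Theta+\Theta\partial$, such that every simplex of every chain $\rho c$ lies in a member of $\V$. If $c$ lies in some set, then so do $\rho c$ and~$\Theta c$.
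\end{lemma}

\begin{proof}
The operators in the proof of~\cite[Proposition~2.21]{Hatcher} send each simplex to a finite chain in its own image. Hence they extend to locally finite chains.
\end{proof}

In Section~\ref{sec:complexes} we shall use three further facts. A \emph{Peano continuum} is a compact, connected, locally connected metrizable space.
\begin{enumerate}[(F1)]
\item An integer-valued 1-chain, finite or infinite, on the edges of a locally finite graph $G$ lies in $\C(G)$ if and only if its values sum to zero on every finite oriented cut~\cite[Lemma~1]{DS}.
\item Steenrod homology $H^\St_*$ satisfies the Eilenberg--Steenrod axioms on pairs of compact metrizable spaces. It vanishes above the dimension of the space, and $H_0^\St$ of a Peano continuum is $\Z$. See~\cite{Milnor} and~\cite[\S\S4,\,6]{Melikhov}.
\item For a locally finite simplicial complex, $H_*^\lf$ is the homology of the complex of all, possibly infinite, simplicial chains~\cite[Chapter~4]{HR}. If $(Y,Y')$ is a compact metrizable pair and $Y\sm Y'$ is an absolute neighbourhood retract (ANR), then $H_n^\St(Y,Y')\cong H_n^\lf(Y\sm Y')$, naturally with respect to maps of pairs that send complements to complements.\footnote{If $Y\sm Y'$ is a polyhedron, both sides are computed by infinite simplicial chains~\cite{Milnor,HR}. Both are proper homotopy invariants of $Y\sm Y'$, and every locally compact separable ANR has the proper homotopy type of a locally finite polyhedron~\cite{Chapman}.}
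\end{enumerate}

\section{The chains of a locally compact space with ends}\label{sec:chains}

In this section we eliminate degeneracy from the definition of $C_*(X)$. Write $\Delta^n=[v_0,\dots,v_n]$, let $\iota_n$ be its identity map, and let $e_{ij}$ be the linear path from $v_i$ to $v_j$.

The following lemma is due to Brazas, Conner, Fabel and Kent~\cite{BCFK1}. For completeness we include a proof. It is their construction from~\cite{BCFK2}, based on the Sierpi\'nski--Knopp curve.

\begin{lemma}\label{curve}
There is a path $\gamma$ in $\Delta^2$ from $v_0$ to $v_2$ with the following property. For each of the paths $\alpha=e_{02}$ and $\alpha=e_{01}e_{12}$ there are a compact metric space $T$ with $\dim T\le1$, a map $g\colon T\to\Delta^2$, and paths $p,q$ in $T$ that are homotopic relative to their endpoints, such that $gp=\gamma$ and $gq=\alpha$.
\end{lemma}

\begin{proof}
View $\Delta^2$ as an isosceles right triangle with hypotenuse $v_0v_2$ of length~1. We define paths $\gamma_k$ such that, on each dyadic interval $J$ of length $2^{-k}$, the path $\gamma_k$ runs linearly along the hypotenuse $uv$ of an isosceles right triangle $\Delta_J$, where $|uv|=2^{-k/2}$. Start with $\Delta_{[0,1]}=\Delta^2$ and $\gamma_0=e_{02}$. Let $w$ be the third vertex of $\Delta_J$ and $m$ the midpoint of $uv$. Assign the triangles $uwm$ and $wvm$ to the two halves of $J$, and let $\gamma_{k+1}$ run on $J$ from $u$ through $w$ to $v$. Then $\gamma_1=e_{01}e_{12}$. Since $\gamma_l(J)\sub\Delta_J$ for $l\ge k$, the $\gamma_k$ converge uniformly to a path~$\gamma$.

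On $J$, the path $\gamma_{k+2}$ visits $u,m,w,m,v$ in turn. So it arises from $\gamma_k$ by inserting detours that go out and back. Fix $i\in\{0,1\}$. For $k=i,i+2,\dots$ we construct nested finite metric trees $T_k$, a 1-Lipschitz map $g$ from their union to $\Delta^2$, and paths $p_k$ in $T_k$ with $gp_k=\gamma_k$. On each $J$ as above, $p_k$ will traverse an arc of length $2^{-k/2}$ at constant speed. Let $T_i$ be an interval of the same length as $\gamma_i$, and let $p_i$ be its linear parametrization. To obtain $T_{k+2}$, attach for each $J$ a new edge of length $2^{-k/2}/2$ at the midpoint of $p_k(J)$, and let $g$ map it isometrically onto $mw$. Let $p_{k+2}$ follow $p_k(J)$ with a detour along this edge and back.

Let $T$ be the completion of $\bigcup_kT_k$, and extend $g$ to $T$. Collapsing all later edges gives a retraction $T\to T_k$ that moves no point further than $2^{-k/2}$. Hence $T$ is totally bounded, and therefore compact. As it has maps with arbitrarily small fibres to finite trees, $\dim T\le1$.

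On each $J$, the paths $p_k$ and $p_{k+2}$ have the same endpoints and run in a subtree of diameter $2^{-k/2}$. So they are homotopic, relative to their endpoints, by a homotopy that moves no point further than $2^{-k/2}$. Thus the $p_k$ converge uniformly to a path $p$ with $gp=\gamma$, and the homotopies concatenate to one from $q:=p_i$ to $p$.
\end{proof}

\begin{lemma}\label{simplex}
For every $n\ge2$ there are finite chains $d_n$ and $b_{n+1}$ in $\Delta^n$ with
\[
\iota_n=d_n+\partial b_{n+1},
\]
all of whose simplices are degenerate and have their vertices among $v_0,\dots,v_n$.
\end{lemma}

\begin{proof}
For a chain $c$ of positive dimension in $\Delta^n$, let $v_0*c$ be its linear cone with apex $v_0$, so that $\partial(v_0*c)=c-v_0*\partial c$. Cones over degenerate simplices are degenerate. Indeed, suppose a simplex factors through a space $Z$. We may assume that $Z$ is an image of the standard simplex, and hence metrizable. The cone of the simplex then factors through the cone over $Z$, whose dimension is at most $\dim Z+1$. Moreover, every $(n+1)$-simplex in $\Delta^n$ is degenerate. It therefore suffices to find $d_n$ with $\partial d_n=\partial\iota_n$, for we can then put $b_{n+1}:=v_0*(\iota_n-d_n)$.

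Let $n=2$. The two homotopies from Lemma~\ref{curve} give 2-simplices in the respective spaces $T$. Their images under $g$ are degenerate simplices $\sigma_0,\sigma_1$ with
\[
\partial\sigma_0=e_{02}-\gamma+e_{00},\qquad \partial\sigma_1=e_{12}-\gamma+e_{01}.
\]
The constant 2-simplex $\kappa$ at $v_0$ has boundary $e_{00}$. So $d_2:=\sigma_1-\sigma_0+\kappa$ will do.

For $n>2$, apply the induction hypothesis to each facet of $\Delta^n$. This gives $\partial\iota_n=z+\partial w$, where $z$ and $w$ consist of degenerate simplices with vertices as required. Then $\partial z=0$, and $d_n:=v_0*z+w$ satisfies $\partial d_n=\partial\iota_n$.
\end{proof}

\begin{theorem}\label{chains}
We have $C_0(X)=F_0(X)$, $C_1(X)=F_1(X)+\partial L_2(X)$, and $C_n(X)=L_n(X)$ for all $n\ge2$.
\end{theorem}

\begin{proof}
Let $n\ge2$ and $c=\sum_i\lambda_i\sigma_i\in L_n(X)$. By Lemma~\ref{simplex},
\[
c=\sum_i\lambda_i(\sigma_i)_\sharp d_n+\partial\sum_i\lambda_i(\sigma_i)_\sharp b_{n+1}.
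\]
The terms with index $i$ are finite chains of rooted degenerate simplices in the image of $\sigma_i$. Hence both sums are locally finite in $X$ and good, and $c\in C_n(X)$.

In particular, every element of $\partial L_2(X)$ is the boundary of a good sum. A good 1-sum is a finite chain plus a sum of constant 1-simplices, and the latter is the boundary of the corresponding sum of constant 2-simplices. This proves the formula for $C_1(X)$. Finally, good 0-sums are finite, and so are the boundaries of good 1-sums.
\end{proof}

\section{The homology groups}\label{sec:groups}

Let $\gamma\colon S^1\to\hat X$ be a loop. Then $W:=\gamma^{-1}(X)$ is an oriented 1-manifold, and $\gamma$ maps it properly to $X$. The image in $H_1^\lf(X)$ of the fundamental class of $W$ will be called the \emph{trace} of $\gamma$. We can now state our main result.

\begin{theorem}\label{main}
For every locally compact Hausdorff space $X$ and every Hausdorff compactification $\hat X$ the following hold, naturally with respect to standard maps.
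\begin{enumerate}[\rm(i)]
\item $H_0(X)$ is free abelian on the path components of $\hat X$ that meet $X$.
\item $H_1(X)$ is isomorphic to the subgroup of $H_1^\lf(X)$ generated by the traces of the loops in $\hat X$. It is a quotient of $H_1^\sing(\hat X)$.
\item $H_n(X)\cong H_n^\lf(X)$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

In view of Theorem~\ref{chains}, what remains to be shown is that simplices running through ends do not affect the homology of $L_*(X)$.

\begin{lemma}\label{compare}
For every open subset $U$ of a compact Hausdorff space $Y$, the inclusion $S_*^\lf(U)\to L_*^U(Y)$ is a quasi-isomorphism.
\end{lemma}

\begin{proof}
Assume first that $U$ is $\sigma$-compact. Choose compact sets $K_1\sub K_2\sub\dots$ in $U$ whose interiors cover $U$. Then
\[
S_*^\lf(U)=\varprojlim_k S_*(U)/S_*(U\sm K_k),\qquad
L_*^U(Y)=\varprojlim_k F_*^U(Y)/F_*^U(Y\sm K_k),
\]
and both towers have surjective bonding maps. By Milnor's exact sequence \cite[Theorem~3.5.8]{Weibel} and the five lemma, it suffices to show that
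\begin{equation}\label{level}
S_*(U)/S_*(U\sm K)\longrightarrow F_*^U(Y)/F_*^U(Y\sm K)
\end{equation}
is a quasi-isomorphism for every compact $K\sub U$.

Let $Y_0$ be the union of the path components of $Y$ that meet $U$. A path from $Y\sm K$ to $U$ meets $U$ before it first meets $K$, because $U$ is open and $K$ is closed. Hence $Y_0\sm K$ is the union of the path components of $Y\sm K$ that meet $U$. By Lemma~\ref{rooted}, the right-hand side of~\eqref{level} maps quasi-isomorphically to $S_*(Y_0)/S_*(Y_0\sm K)$. So does the left-hand side, by excision. This settles the $\sigma$-compact case.

Now let $U$ be arbitrary. By induction on $n$, we assign to every rooted $n$-simplex $\sigma$ a sum $h\sigma\in L_{n+1}^U(Y)$ lying in the image of $\sigma$, such that
\begin{equation}\label{contract}
\sigma-\partial h\sigma-h\partial\sigma\in S_n^\lf(U),
\end{equation}
and such that $h\sigma=0$ if $\sigma$ lies in $U$. For such $\sigma$, which include all rooted 0-simplices, \eqref{contract} is clear. For any other $\sigma$, let $Z$ be its image. This is a compact metrizable space, so $U\cap Z$ is $\sigma$-compact, and the complex
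\[
L_*^{U\cap Z}(Z)/S_*^\lf(U\cap Z)
\]
is acyclic by the first case. By~\eqref{contract} for the faces of $\sigma$, the sum $\sigma-h\partial\sigma$ is a cycle in this complex. Let $h\sigma$ be a sum whose boundary it is there. Then~\eqref{contract} holds.

As $h\sigma$ is locally finite in $U$ and lies in the image of $\sigma$, the operator $h$ extends termwise to $L_*^U(Y)$. It vanishes on $S_*^\lf(U)$, and by~\eqref{contract} it induces a contraction of $L_*^U(Y)/S_*^\lf(U)$.
\end{proof}

From now on we identify $H_*^\lf(X)$ with the homology of $L_*(X)$.

\begin{proof}[Proof of Theorem~\ref{main}]
By Theorem~\ref{chains}, the complexes $C_*(X)$ and $L_*(X)$ have the same cycles and the same boundaries in every dimension $n\ge2$. This proves~(iii). Also $H_0(X)=F_0(X)/\partial F_1(X)$, which proves~(i).

In dimension~1 the two complexes have the same boundaries, and every cycle in $C_1(X)$ is a finite cycle plus a boundary. Hence $H_1(X)$ is the image of $H_1(F_*(X))$ in $H_1^\lf(X)$. By Lemma~\ref{rooted}, $H_1(F_*(X))$ is a direct summand of $H_1^\sing(\hat X)$, and it is generated by the loops based in $X$.

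It remains to check that the class of such a loop $\gamma$ is its trace. By naturality it suffices to do this for the identity loop in $L_1^W(S^1)$, where $W=\gamma^{-1}(X)$. A class in $H_1^\lf(W)$ is determined by its images in the groups $H_1^\sing(S^1,S^1\sm\{w\})$ with $w\in W$. These images are obtained, also for cycles in $L_1^W(S^1)$, by discarding the simplices that miss $w$. The identity loop yields the positive generator for every $w$, as does the fundamental class of $W$.
\end{proof}

We shall regard $H_1(X)$ as a subgroup of $H_1^\lf(X)$. The relative groups can be read off in the same way. Write $H_*^\lf(X,A)$ for the homology of $S_*^\lf(X)/S_*^\lf(A)$.

\begin{theorem}\label{relative}
Let $(X,A)$ be a closed pair.
\begin{enumerate}[\rm(i)]
\item $H_0(X,A)$ is free abelian on the path components of $\hat X$ that meet $X$ but not $A$.
\item $H_1(X,A)$ is the quotient of $H_1(F_*(X)/F_*(A))$ by the image of the kernel of $H_1(F_*(X))\to H_1^\lf(X)$.
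\item $H_2(X,A)$ is the preimage of $H_1(A)$ under $\partial\colon H_2^\lf(X,A)\to H_1^\lf(A)$.
\item $H_n(X,A)\cong H_n^\lf(X,A)$ for all $n\ge3$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{compare} and the five lemma, $L_*(X)/L_*(A)$ has homology $H_*^\lf(X,A)$. By Theorem~\ref{chains}, this complex agrees with $C_*(X)/C_*(A)$ in dimensions at least~2, which gives~(iv). A relative cycle $c\in L_2(X)$ is a relative cycle for $C_*$ if and only if $\partial c\in F_1(A)+\partial L_2(A)$, which gives~(iii).

Every class in $H_1(X,A)$ is represented by some $c\in F_1(X)$ with $\partial c\in F_0(A)$. It is zero if and only if $c\in F_1(A)+(F_1(X)\cap\partial L_2(X))$. This is~(ii). Finally, $H_0(X,A)=F_0(X)/(F_0(A)+\partial F_1(X))$, which is~(i).
\end{proof}

In contrast to dimension~1, a class in dimension~2 need not contain a finite cycle, even for Freudenthal compactifications. Let $X$ be the one-ended orientable surface of infinite genus, so that $H_2(X)=\Z$. A finite cycle in a non-zero class would give a map from a closed oriented surface $\Sigma$ to $\hat X$. Collapsing neighbourhoods of the end, we would obtain maps of non-zero degree from $\Sigma$ to closed surfaces of arbitrarily large genus. This is impossible, since such maps are injective on rational cohomology.

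\section{The axioms for arbitrary closed pairs}\label{sec:axioms}

We now ask how far the axioms hold beyond admissible pairs. The axiom on disjoint unions holds by definition. Two others need no restriction either.

\begin{theorem}[Homotopy and exactness]\label{homotopy}
The groups $H_n(X,A)$ are functorial for standard maps of closed pairs. Maps that are homotopic through standard maps of pairs induce the same homomorphisms. Every closed pair has a natural long exact sequence.
\end{theorem}

\begin{proof}
Under a standard map $f\colon\hat X\to\hat X'$, the preimage of a compact subset of $X'$ is a compact subset of $X$. Under a homotopy of standard maps, it is a compact subset of $X\times[0,1]$. Hence $f_\sharp$ and the usual prism operator preserve local finiteness. They also preserve rootedness and finiteness. By Theorem~\ref{chains} they therefore map $C_*(X)$ to $C_*(X')$, and likewise for the subspaces. The long exact sequence is that of $0\to C_*(A)\to C_*(X)\to C_*(X)/C_*(A)\to0$.
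\end{proof}

\begin{theorem}[Excision]\label{excision}
Let $A,B\sub X$ be closed sets with $\inter\hat A\cup\inter\hat B=\hat X$. Then $H_n(B,A\cap B)\to H_n(X,A)$ is an isomorphism
\begin{enumerate}[\rm(i)]
\item for all $n\ge3$;
\item for all $n$, if every component of $R$ lies in $\inter\hat A$ or in $\inter\hat B$.
\end{enumerate}
In particular, if $R$ is totally disconnected, then excision holds for all closed pairs.
\end{theorem}

If $(X,A)$ is admissible, then each component of $R$ lies in $\inter\hat A$ or misses $\hat A$. So (ii) contains the excision theorem of~\cite{DS}.

\begin{proof}
Put $D:=A\cap B$.

(i) The interiors of $A$ and $B$ cover $X$. For this cover, the operator $\Theta$ of Lemma~\ref{subdiv} contracts the complex $S_*^\lf(X)/(S_*^\lf(A)+S_*^\lf(B))$. Since $S_*^\lf(A)\cap S_*^\lf(B)=S_*^\lf(D)$, excision holds for $H_*^\lf$. Now apply Theorem~\ref{relative}(iv).

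(ii) Note first that $\hat D=\hat A\cap\hat B$. Indeed, let $y\in\hat A\cap\hat B$, with $y\in\inter\hat A$ say. Every small neighbourhood of $y$ meets $B$, and it does so in points of $\hat A\cap X=A$.

For $Z\in\{D,A,B,X\}$ put
\[
P(Z):=C_*(Z)/F_*(Z),\qquad O(Z):=S_*(\hat Z)/F_*(Z).
\]
Each of the functors $S_*(\hat{\ }\,)$, $F_*$, $C_*$, $P$, $O$ turns inclusions into injections. Call such a functor $M$ \emph{excisive} if $M(B)/M(D)\to M(X)/M(A)$ is a quasi-isomorphism. If two terms in a short exact sequence of such functors are excisive, then so is the third. The functor $Z\mapsto S_*(\hat Z)$ is excisive by ordinary excision. We show that $O$ and $P$ are excisive. It then follows that $F_*$ is, and hence that $C_*$ is.

In the compact Hausdorff space $R$, every component is the intersection of its open-and-closed neighbourhoods. By compactness, $R$ is thus the disjoint union of compact sets $R_1\sub\inter\hat A$ and $R_2\sub\inter\hat B$. Choose disjoint open sets $N_1,N_2$ with $R_1\sub N_1\sub\hat A$ and $R_2\sub N_2\sub\hat B$.

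Suppose that $M=M_1\oplus M_2$, where $M_i(Z)$ depends only on $N_i\cap\hat Z$. Then
\[
M_1(A)=M_1(X),\quad M_1(D)=M_1(B),\quad M_2(B)=M_2(X),\quad M_2(D)=M_2(A),
\]
so $M$ is excisive.

The complement of $N_1\cup N_2$ is a compact subset of $X$. Hence all but finitely many simplices of any sum in $L_*(Z)$ lie in $N_1$ or in $N_2$. So $E(Z):=L_*(Z)/F_*(Z)$ splits in the way just described. By Theorem~\ref{chains}, $P(Z)$ is the subcomplex
\[
\cdots\to E(Z)_3\to E(Z)_2\to\partial\big(E(Z)_2\big)\to0
\]
of $E(Z)$. It splits accordingly, so $P$ is excisive.

Finally, let $O_i(Z):=S_*(N_i\cap\hat Z)/F_*^X(N_i\cap\hat Z)$. It suffices to show that the inclusion $O_1(Z)\oplus O_2(Z)\to O(Z)$ is a quasi-isomorphism. By Lemma~\ref{rooted}, $O(Z)$ has the homology of the union of those path components of $\hat Z$ that miss $X$, and $O_i(Z)$ has that of the union of those path components of $N_i\cap\hat Z$ that miss $X$. These are the same sets. Indeed, one of the first kind lies in $R_1$ or in $R_2$. One of the second kind lies in the closed subset $R_i$ of the open set $N_i$, so no path in $\hat Z$ starting in it can leave $N_i$.
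\end{proof}

The next theorem shows that the bound in (i) is sharp. It also shows that no other metrizable remainder can take the place of a totally disconnected one.

\begin{theorem}\label{sharp}
Let $R$ be a compact metrizable space that is not totally disconnected. Then there are a locally finite 2-complex $X$, a compactification $\hat X$ with remainder $R$, and closed sets $A,B\sub X$ with $\inter\hat A\cup\inter\hat B=\hat X$, such that $H_2(B,A\cap B)\to H_2(X,A)$ is not surjective.
\end{theorem}

\begin{proof}
Embed $R$ in the Hilbert cube $Q$, and pick distinct points $p,q$ in one component of $R$. For every $k\ge1$, the open $1/k$-neighbourhood of $R$ contains a path $\pi_k$ from $p$ to $q$. Let $X$ be the disjoint union of 2-spheres $\Sigma_k$ and points $x_k$, for $k\ge1$. Define $\varphi\colon X\to Q$ on $\Sigma_k$ as a height function $\Sigma_k\to[0,1]$ followed by $\pi_k$. Choose the points $\varphi(x_k)\in R$ so that every point of $R$ is a cluster point of this sequence. Let $\hat X$ be the closure of the graph of $\varphi$ in $X^+\times Q$, where $X^+$ is the one-point compactification. Its remainder is $R$.

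Choose a map $f\colon Q\to[0,1]$ with $f(p)=0$ and $f(q)=1$, and put
\[
A:=\{x\in X: f\varphi(x)\le\tfrac23\},\qquad B:=\{x\in X: f\varphi(x)\ge\tfrac13\}.
\]
As $f\varphi$ extends to $\hat X$, the interiors of $\hat A$ and $\hat B$ cover $\hat X$. Neither $A$ nor $B$ contains any of the spheres.

Let $z$ be the sum of fundamental cycles of all the $\Sigma_k$. It lies in $C_2(X)$, by Theorem~\ref{chains}. Suppose that its class in $H_2(X,A)$ comes from a relative cycle $c\in C_2(B)$. After changing $c$ by an element of $L_2(A\cap B)$, we may assume that $\partial c$ is finite. Each $\Sigma_k$ is open and closed in $\hat X$, so we can choose $k$ such that $\partial c$ misses $\Sigma_k$, and restrict all chains to $\Sigma_k$. The restriction of $c$ is a cycle in a proper subset of $\Sigma_k$, and thus bounds in $\Sigma_k$. Hence the fundamental class vanishes in $H_2^\sing(\Sigma_k,A\cap\Sigma_k)$. This is false, since $A$ misses a point of $\Sigma_k$.
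\end{proof}

No other definition of the relative groups would repair this. Let $X$ be the open unit disc in the closed one, and let $A$ and $B$ consist of its points with first coordinate at most $\frac12$ and at least $-\frac12$, respectively. By Theorem~\ref{main},
\[
H_2(X)=\Z,\qquad H_2(A)=H_2(B)=0,\qquad H_1(A\cap B)=0.
\]
So these absolute groups admit no exact Mayer--Vietoris sequence, whereas the axioms would provide one.

\section{A homology theory for all closed pairs}\label{sec:new}

To obtain the axioms without any restriction, we have to change the groups for some compactifications. We now show that they can be kept whenever the remainder is totally disconnected. The method is the familiar one of enforcing locality by a homotopy limit over covers, as in strong homology.

\begin{theorem}\label{unrestricted}
There is a homology theory $(\HH_n)_{n\in\Z}$, defined for all closed pairs in all locally compact Hausdorff spaces with a Hausdorff compactification and functorial for standard maps, with the following properties.
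\begin{enumerate}[\rm(i)]
\item It satisfies the homotopy, exactness and disjoint union axioms. It satisfies excision for all closed $A,B\sub X$ with $\inter\hat A\cup\inter\hat B=\hat X$.
\item There is a natural transformation $\HH_n(X,A)\to H_n(X,A)$ that is an isomorphism for all $n$ whenever $R$ is totally disconnected.
\end{enumerate}
In particular, $\HH_*$ is singular homology for compact spaces, and $\HH_1(G)\cong\C(G)$ for connected locally finite graphs $G$ compactified as $|G|$.
\end{theorem}

We use the Bousfield--Kan homotopy limit of an inverse system of chain complexes over a directed preordered set. It is exact, and it preserves quasi-isomorphisms. Pulling a system back along an order-preserving map of directed sets with cofinal image induces a quasi-isomorphism of homotopy limits. In particular, a constant system has its value as its homotopy limit, up to quasi-isomorphism. See~\cite[Chapter~XI]{BK} or~\cite[Chapter~19]{Hirschhorn}.

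Let $\U$ be a finite family of open subsets of $\hat X$. Call a closed set $Z\sub X$ \emph{$\U$-small} if $\hat Z$ lies in a member of $\U$. Let $\K(X,\U)$ be the total complex of the double complex
\[
\bigoplus_{Z_0\sub\dots\sub Z_p}C_q(Z_0)\qquad(p,q\ge0),
\]
where all the $Z_i$ are $\U$-small. The differential in $p$ is the alternating sum of the maps that omit one $Z_i$, using the inclusion $C_q(Z_0)\to C_q(Z_1)$ for $i=0$. For closed $A\sub X$, the summands with $Z_p\sub A$ form a subcomplex $\K(A,\U)$. We define
\[
\HH_n(X,A):=H_n\Big(\holim_\U\ \K(X,\U)/\K(A,\U)\Big),
\]
where $\U$ ranges over the finite open covers of $\hat X$, preordered by refinement.

We record two properties of $\K$. Write $\U\wedge\V$ for the family of all $U\cap V$ with $U\in\U$ and $V\in\V$. Directly from the definition,
\begin{equation}\label{MV}
\begin{aligned}
\K(X,\U)+\K(X,\V)&=\K(X,\U\cup\V),\\
\K(X,\U)\cap\K(X,\V)&=\K(X,\U\wedge\V).
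\end{aligned}
\end{equation}
For open $V\sub\hat X$, let $C[V]$ be the union of the complexes $C_*(Z)$ with $\hat Z\sub V$. Adding up the summands with $p=0$ defines an augmentation
\begin{equation}\label{aug}
\K(X,\U)\longrightarrow C\big[\textstyle\bigcup\U\big].
\end{equation}
If $\U$ has just one member, then the $\U$-small sets form a directed set, and \eqref{aug} is a quasi-isomorphism because directed colimits are exact.

\begin{proof}[Proof of Theorem~\ref{unrestricted}]
A standard map $f\colon\hat X\to\hat X'$ sends every closed set $Z\sub X$ onto a closed subset of $X'$ with closure $f(\hat Z)$. It thus induces chain maps $\K(X,f^{-1}\U')\to\K(X',\U')$. These make $\HH_*$ a functor.

\emph{Exactness.} Every finite open cover of $\hat A$ is the restriction of one of $\hat X$. By cofinality, $\holim_\U\K(A,\U)$ therefore has homology $\HH_*(A)$. The long exact sequence now follows from the exactness of homotopy limits.

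\emph{Excision.} The covers $\U$ that refine $\{\inter\hat A,\inter\hat B\}$ are cofinal. For these, every $\U$-small set lies in $A$ or in $B$. Hence
\[
\K(B,\U)/\K(A\cap B,\U)\longrightarrow\K(X,\U)/\K(A,\U)
\]
is an isomorphism. Pass to homotopy limits, and use cofinality for $\hat B$ as above.

\emph{Disjoint unions.} Finite additivity follows from exactness and excision. Infinite disjoint unions are treated by the direct sum convention of Section~\ref{sec:term}.

\emph{Homotopy.} Let $I=[0,1]$, and compactify $X\times I$ as $\hat X\times I$. It suffices to show that the projection $X\times I\to X$ induces isomorphisms on $\HH_*$. For then it does so for pairs, by the five lemma, and the two inclusions of $X$ as $X\times\{0\}$ and $X\times\{1\}$ both induce its inverse.

Consider the product covers $\U\times\J$, where $\J=\{J_1,\dots,J_m\}$ is a cover of $I$ by relatively open intervals such that $J_i\cap J_l\ne\emptyset$ if and only if $|i-l|\le1$. They are cofinal. So it is enough to show that
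\begin{equation}\label{proj}
\K(X\times I,\U\times\J)\longrightarrow\K(X,\U)
\end{equation}
is a quasi-isomorphism for every finite family $\U$ of open sets. By~\eqref{MV} and induction on $|\U|$, we may assume that $\U=\{V\}$.

For a non-empty relatively open interval $J$, the complex $C[V\times J]$ is the directed union of the $C_*(Z\times J')$ with $\hat Z\sub V$ and $J'\sub J$ a compact interval. By Theorem~\ref{homotopy} it projects quasi-isomorphically to $C[V]$. Hence $\K(X\times I,\{V\times J\})\to\K(X,\{V\})$ is a quasi-isomorphism. It follows that the inclusion
\[
\K\big(X\times I,\{V\times(J_{i-1}\cap J_i)\}\big)\longrightarrow\K\big(X\times I,\{V\times J_i\}\big)
\]
is one too. By~\eqref{MV}, adding the sets $V\times J_2,\dots,V\times J_m$ in turn to $\{V\times J_1\}$ therefore does not change the homology. So~\eqref{proj} is a quasi-isomorphism.

\emph{Comparison with $H_*$.} For covers $\U$, the augmentations~\eqref{aug} map our system to the constant system $C_*(X)$, and likewise for $A$. This gives the natural transformation. Let $R$ be totally disconnected. By the five lemma it suffices to show that~\eqref{aug} is always a quasi-isomorphism. This follows from~\eqref{MV} by induction on $|\U|$, once we know that
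\begin{equation}\label{openexc}
C[V']/C[V\cap V']\longrightarrow C[V\cup V']/C[V]
\end{equation}
is a quasi-isomorphism for all open $V,V'\sub\hat X$.

Consider the pairs $(A,B)$ of closed subsets of $X$ with $\hat A\sub V$ and $\hat B\sub V'$. By normality, every closed set whose closure lies in $V\cup V'$ is the union of such a pair. So~\eqref{openexc} is the directed colimit of the maps
\begin{equation}\label{closedexc}
C_*(B)/C_*(A\cap B)\longrightarrow C_*(A\cup B)/C_*(A).
\end{equation}
Given $(A,B)$, put $Z:=A\cup B$ and choose compact neighbourhoods $N\sub V$ of $\hat A$ and $N'\sub V'$ of $\hat B$. The pair $(Z\cap N,Z\cap N')$ is at least as large as $(A,B)$, and the interiors in $\hat Z$ of the closures of its two sets cover $\hat Z$. For this pair, \eqref{closedexc} is a quasi-isomorphism by Theorem~\ref{excision}. As such pairs are cofinal, \eqref{openexc} is a quasi-isomorphism.
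\end{proof}

The chains of $\HH_*$ are no longer plain sums of simplices. When $R$ is not totally disconnected, we do not claim that $\HH_n$ vanishes for $n<0$; the axioms in~\cite{DS} do not require this.

\section{The homology for locally finite complexes}\label{sec:complexes}

We return to $H_*$, and make Theorem~\ref{main}(ii) explicit when $\hat X$ is a Peano continuum. This includes the Freudenthal compactification of every connected locally finite CW-complex, whose remainder is moreover totally disconnected. We assume that $R\ne\emptyset$, since the results on complexes below are classical otherwise. Embed $\hat X$ in the Hilbert cube $Q$, with metric $d$.

A sequence of finite chains is \emph{null} if there are ends $r_j$ and numbers $\varepsilon_j\to0$ such that the $j$th chain lies within distance $\varepsilon_j$ of $r_j$. Such a sequence is locally finite in $X$.

A \emph{cut} is a set $W\sub\hat X$ whose frontier lies in $X$. For $z=\sum_i\lambda_i\sigma_i\in L_1(X)$ put
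\[
\langle z,W\rangle:=\sum_i\lambda_i\big(1_W(\sigma_i(1))-1_W(\sigma_i(0))\big).
\]
Only the finitely many simplices that meet the frontier of $W$ contribute. This number is zero for finite cycles. It is also zero for boundaries of elements of $L_2(X)$, since only finitely many of their 2-simplices meet the frontier. In particular, $\langle\eta,W\rangle$ is defined for $\eta\in H_1^\lf(X)$.

\begin{theorem}\label{peano}
If $\hat X$ is a Peano continuum, the following are equivalent for $\eta\in H_1^\lf(X)$.
\begin{enumerate}[\rm(a)]
\item $\eta\in H_1(X)$.
\item $\eta$ is represented by the sum of a null sequence of cycles in $F_1(X)$.
\item $\eta$ maps to zero in $H_1^\lf(Q\sm R)$.
\end{enumerate}
If $R$ is totally disconnected, they are also equivalent to
\begin{enumerate}[\rm(a)]\setcounter{enumi}{3}
\item $\langle\eta,W\rangle=0$ for every cut $W$.
\end{enumerate}
\end{theorem}

For graphs, (d) is the cut criterion~(F1). The proof of (b)$\Rightarrow$(a) gathers infinitely many small loops into one. This idea is known from the surjectivity of the map from singular to \v Cech homology, for graphs with ends~\cite{Hom1} and for Peano continua~\cite{EK}; see~\cite[\S6]{Melikhov} for Steenrod homology.

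\begin{proof}
Put $\U_0:=\{\hat X\}$. For $k\ge1$, choose a finite family $\U_k$ of connected open subsets of $\hat X$ that covers $R$, such that each member meets $R$, has diameter at most $2^{-k}$, and has its closure inside some member of $\U_{k-1}$. Fix one such member as its \emph{parent}. We regard members of different families $\U_k$ as distinct. All these sets are path-connected, and together they form a family that is locally finite in $X$.

If $R$ is totally disconnected, we choose the members of each $\U_k$ to be disjoint. To do so, split $R$ into finitely many small compact pieces, take small disjoint open neighbourhoods of these, and keep those of their components that meet~$R$. The members of $\U_k$ are then cuts.

(a)$\Rightarrow$(c) and (a)$\Rightarrow$(d). The class $\eta$ contains a finite cycle. This gives~(d). By Lemma~\ref{rooted}, the cycle bounds in $F_*^{Q\sm R}(Q)$. This gives~(c), by Lemma~\ref{compare}.

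(b)$\Rightarrow$(a). Let $(z_j)$ be a null sequence of finite cycles. For each $k$, all but finitely many $z_j$ lie in a member of $\U_k$. Assign $z_j$ to a member of $\U_k$ that contains it, with $k\le j$ as large as possible. Then each set $U$ receives only finitely many $z_j$; let $z_U$ be their sum. Pick $x_U\in U\cap X$ and a loop $\ell_U$ in $U$, based at $x_U$, that is homologous in $U$ to $z_U$. For each child $V$ of $U$, pick a path $\pi_V$ in $U$ from $x_U$ to $x_V$, and let $\bar\pi_V$ be its reverse.

We claim that there are loops $\lambda_U$ in $U$, based at $x_U$, such that
\begin{equation}\label{loops}
\lambda_U=\ell_U\cdot\prod_{V\text{ child of }U}\pi_V\lambda_V\bar\pi_V,
\end{equation}
with a fixed order and parametrization of each product. Start with constant loops $\lambda_U^0$, and define $\lambda_U^{m+1}$ by substituting the $\lambda_V^m$ into the right-hand side of~\eqref{loops}. For $U\in\U_k$ and $m\ge1$, the loops $\lambda_U^m$ and $\lambda_U^{m+1}$ differ only at times when both are in the same member of $\U_{k+m}$. So they converge uniformly to loops $\lambda_U$ in the closure of $U$ that satisfy~\eqref{loops}. As the closures of the children of $U$ lie in $U$, so does $\lambda_U$.

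By~\eqref{loops} and Lemma~\ref{rooted}, there are chains $b_U\in F_2^X(U)$ with
\[
\partial b_U=\lambda_U-\sum_{V\text{ child of }U}\lambda_V-z_U.
\]
Their sum lies in $L_2(X)$, and its boundary is $\lambda_{\hat X}-\sum_jz_j$. Hence $\sum_jz_j$ is homologous to a loop.

(c)$\Rightarrow$(b). Represent $\eta$ by $z\in S_1^\lf(X)$, and let $z=\partial w$ with $w=\sum_i\mu_i\tau_i\in S_2^\lf(Q\sm R)$. Apply Lemma~\ref{subdiv} to the cover of $Q\sm R$ by the open balls with centre $x$ and radius $d(x,R)/2$, and replace $z$ and $w$ by $\rho z$ and $\rho w$. This does not change $\eta$. Now each $\tau_i$ has diameter at most $2d(\tau_i,R)$. By local finiteness, the sequence $(\tau_i)$ is null.

We push the vertices and edges of $w$ into $\hat X$. For a point $v\in Q\sm R$, choose $r(v)\in X$ with $d(v,r(v))<2d(v,R)$, taking $r(v)=v$ if $v\in X$. For a 1-simplex $e$ in $X$, put $r(e):=e$. For any other 1-simplex $e$ in $Q\sm R$, let $r(e)$ be a path in $\hat X$ from $r(e(0))$ to $r(e(1))$ whose diameter is at most twice the infimum over all such paths. Since $\hat X$ is uniformly locally path-connected, the $r$-images of the faces of the $\tau_i$ form a null sequence. Each $r(\partial\tau_i)$ is a cycle in $F_1(X)$, and
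\[
z=r(z)=\sum_i\mu_i\,r(\partial\tau_i).
\]

(d)$\Rightarrow$(b), for totally disconnected $R$. Represent $\eta$ by $z\in S_1^\lf(X)$. Let $z_k$ be the sum of those terms of $z$ that do not lie in a member of $\U_k$. These terms meet the compact set $\hat X\sm\bigcup\U_k\sub X$, so $z_k$ is finite. Its boundary equals $-\partial(z-z_k)$, and hence lies in $\bigcup\U_k$. The coefficients of $\partial z_k$ in any $U\in\U_k$ add up to $\langle z_k,U\rangle=\langle z,U\rangle=0$. So $\partial z_k=\partial p_k$ for some $p_k\in F_1^X(\bigcup\U_k)$, where we take $p_0=z_0=0$.

The chains $y_k:=z_k-p_k$ are finite cycles, and $y_{k+1}-y_k$ lies in $\bigcup\U_k$. It is thus a sum of cycles, one in each member of $\U_k$. For $k=0,1,\dots$ these cycles together form a null sequence. Their sum is $z$, since every rooted simplex has the same coefficient in $y_k$ as in $z$ for large $k$.
\end{proof}

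We can now identify all the groups of a complex.

\begin{theorem}\label{steenrod}
Let $X$ be a locally finite CW-complex, or any locally compact ANR, and let $\hat X$ be a Peano continuum. Then $H_0(X)\cong\Z\cong H_0^\St(\hat X)$, and there is a natural exact sequence
\begin{multline*}
\cdots\to H_n^\St(R)\to H_n^\St(\hat X)\to H_n(X)\to H_{n-1}^\St(R)\to\cdots\\
\cdots\to H_2(X)\to H_1^\St(R)\to H_1^\St(\hat X)\to H_1(X)\to0.
\end{multline*}
So the maps $H_n^\St(\hat X)\to H_n(X)$ are isomorphisms for all $n\ge1$ if and only if $H_n^\St(R)=0$ for all $n\ge1$. In particular, for the Freudenthal compactification of a connected locally finite CW-complex,
\[
H_n(X)\cong H_n^\St(\hat X)\qquad\text{for every }n.
\]
\end{theorem}

\begin{proof}
The claim about $H_0$ follows from Theorem~\ref{main}(i) and~(F2). In the Steenrod sequence of the pair $(\hat X,R)$, replace $H_n^\St(\hat X,R)$ by $H_n^\lf(X)$, using~(F3). For $n\ge2$ this group is $H_n(X)$, by Theorem~\ref{main}(iii). It remains to show that the kernel of $\partial\colon H_1^\lf(X)\to H_0^\St(R)$ is $H_1(X)$. As $Q\sm R$ is an ANR, this map factors as
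\[
H_1^\lf(X)\longrightarrow H_1^\lf(Q\sm R)\cong H_1^\St(Q,R)\longrightarrow H_0^\St(R).
\]
The last arrow is injective, because $Q$ is contractible. The kernel of the first is $H_1(X)$, by Theorem~\ref{peano}. For the final assertion, note that a totally disconnected compact space has dimension zero, and apply~(F2).
\end{proof}

For simplicial complexes the answer is purely combinatorial. Let $\E_n(X)$ denote the group of all simplicial $n$-chains of $X$, finite or infinite.

\begin{theorem}\label{simplicial}
Let $X$ be a connected locally finite simplicial complex with 1-skeleton $G$, and let $\hat X$ be its Freudenthal compactification. Then
\begin{enumerate}[\rm(i)]
\item $H_0(X)\cong\Z$;
\item $H_1(X)\cong\C(G)/\partial\E_2(X)$;
\item $H_n(X)\cong H_n(\E_*(X))$ for all $n\ge2$.
\end{enumerate}
\end{theorem}

\begin{proof}
Parts (i) and (iii) follow from Theorem~\ref{main} and~(F3). By Theorem~\ref{peano}, $H_1(X)$ consists of the classes, modulo $\partial\E_2(X)$, of those cycles $z\in\E_1(X)$ for which $\langle z,W\rangle=0$ for every cut $W$ of $\hat X$. Up to sign, $\langle z,W\rangle$ is the sum of the values of $z$ on the oriented edges that leave the set of vertices in $W$. These edges meet the frontier of $W$, so they form a finite oriented cut of $G$.

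Conversely, let $V'$ be a set of vertices that only finitely many edges leave. Extend its indicator function linearly over the simplices, to obtain $f\colon X\to[0,1]$. Outside a finite subcomplex, $f$ takes only the values 0 and~1. It therefore extends continuously to $\hat X$, with values 0 and~1 on the ends. Then $W:=f^{-1}(\frac12,1]$ is a cut whose vertices are precisely those of $V'$.

So our condition says that $z$ sums to zero on every finite oriented cut of $G$, which by itself implies $\partial z=0$. By~(F1) it is equivalent to $z\in\C(G)$.
\end{proof}

When $X$ is a graph, which we may subdivide to make it simplicial, $\E_n(X)=0$ for $n\ge2$. Theorem~\ref{simplicial} then reduces to the computation in~\cite[\S7]{DS}.

\end{document}
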